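\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\Wone}{\textsf{W[1]}}
\newcommand{\FPT}{\textsf{FPT}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{result}{}

\title{Solution Discovery with a Small Budget:\\ A Complete Classification on Monotone Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a solution discovery problem, tokens placed on a graph must be brought into a feasible position by at most $b$ slides along edges. Fellows et al.\ showed that the discovery variants of \textsc{Vertex Cover}, \textsc{Independent Set}, and \textsc{Dominating Set}, parameterized by $b$, are tractable on nowhere dense classes and hard on $2$-degenerate graphs. We determine their complexity on every subgraph-closed class. For \textsc{Dominating Set}, tractability ends exactly at the nowhere dense classes. The other two problems remain tractable beyond them, for instance on all $1$-subdivisions, and their boundary is given by three explicit families of forbidden subgraphs.
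\end{abstract}

\section{Introduction}

A running system that has become faulty is usually repaired rather than rebuilt. Think of a large number of mobile transmitters, no two of which may stand on neighboring sites. After a small change a few of them interfere. Moving one of them may disturb a second, which must then move as well. The system is large, but we hope that the repair is short, and we would like the expensive part of the computation to depend only on its length.

Questions of this kind appear in \emph{local search}~\cite{gaspers} and in \emph{movement minimization}~\cite{dhm}. Fellows et al.~\cite{fellows} formalized them as \emph{solution discovery}. Their framework has since been studied for polynomial-time base problems~\cite{inP}, for kernelization~\cite{kernel}, for width parameters and special graph classes~\cite{saito,decker}, and through logical meta-theorems~\cite{meta,gerhard}.

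\subsection{Solution discovery with a small budget}

An instance $(G,S,b)$ consists of a graph $G$, a set $S\subseteq V(G)$ of vertices holding one token each, and a budget $b$. A \emph{slide} moves a token to an unoccupied neighbor. The problems \textsc{Vertex Cover Discovery} (VCD), \textsc{Independent Set Discovery} (ISD), and \textsc{Dominating Set Discovery} (DSD) ask whether at most $b$ slides can turn $S$ into a vertex cover, an independent set, or a dominating set, respectively. Our parameter is always $b$. The number of tokens is unrestricted.

For this parameter, Fellows et al.~\cite{fellows} gave what they call an almost complete classification on \emph{monotone}, that is, subgraph-closed classes. The three problems are fixed-parameter tractable on (structurally) nowhere dense classes and \Wone-hard on the class of all $2$-degenerate graphs. Their algorithm is a reduction to first-order model checking, so it now extends to all monadically dependent classes~\cite{meta,dmt}. This adds no monotone classes, because monotone monadically dependent classes are nowhere dense~\cite{adler}. The two bounds leave a wide gap, which contains the subgraphs of $r$-subdivisions for every fixed $r\geq1$.

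\subsection{Our results}

We close the gap for all three problems. Let $\Cc$ be a monotone class.

\begin{result}
\textbf{Vertex Cover Discovery and Independent Set Discovery:} Both problems are \FPT{} on $\Cc$ if $\Cc$ is \emph{tame}, and \Wone-hard otherwise (Theorems~\ref{thm:hard} and~\ref{thm:fpt}). A tame class may contain arbitrarily large subdivided cliques. It only has to exclude subdivided cliques to which \emph{odd}, \emph{spiked}, or many \emph{twin} fans are attached (Definition~\ref{def:tame}).
\end{result}

\begin{result}
\textbf{Dominating Set Discovery:} The problem is \Wone-hard on $\Cc$ whenever $\Cc$ is not nowhere dense (Theorem~\ref{thm:ds}). So the algorithm of~\cite{fellows} already covers every tractable monotone class.
\end{result}

The first boundary is sensitive to parity. On subgraphs of graphs whose edges have all been replaced by paths of length $\ell$, VCD and ISD are tractable for even $\ell$ and hard for odd $\ell$. The even case becomes hard if a single extra vertex is allowed (Corollary~\ref{cor:parity}). First-order model checking is hard on all these classes, so a different algorithm is needed. Ours rests on the fact that, close to a large subdivided clique in a tame class, an optimal solution is determined by a few vertices and a subgraph of treewidth two.

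\section{Preliminaries}

\paragraph*{Graphs}
Graphs are finite and simple, $n$ is the number of vertices, and $[k]=\{1,\dots,k\}$. We obtain $K_t^\ell$ from $K_t$ by replacing every edge by a path of length $\ell$. The $t$ original vertices are its \emph{branch vertices}. A class is \emph{nowhere dense} if for every $\ell$ there is a $t$ such that no member has $K_t^\ell$ as a subgraph~\cite{nom}. A \emph{pseudoforest} is a graph with at most one cycle in each component. It has treewidth at most two.

\paragraph*{Flows}
A \emph{flow} $f$ assigns a non-negative integer to each ordered pair of adjacent vertices. Its \emph{cost} is the sum of these numbers, and $V(f)$ is the set of vertices that send or receive flow. We write $\partial f(v)$ for the outflow minus the inflow at $v$. The minimum number of slides from $S$ to $T$ is the minimum total distance of a bijection between these sets~\cite{cdp}; see also~\cite{fellows,liu}. Equivalently, it is the minimum cost of a flow with $\partial f=1_S-1_T$. For such a flow, the net flow into a set $U$ equals its \emph{gain} $|T\cap U|-|S\cap U|$.

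\paragraph*{Parameterized complexity}
We use the terminology of~\cite{cygan}. Our reductions start from the \Wone-hard \textsc{Multicolored Clique} problem. Its input is a graph $H$ partitioned into $\kappa\geq3$ independent color classes. We put $q=\binom\kappa2$ and let $E_1,\dots,E_q$ be the edge sets between the pairs of classes. Any $q$ distinct edges with at most $\kappa$ endpoints in total form a solution.

Since our theorems concern arbitrary classes, an algorithm or reduction may need finite advice that depends on the class and the parameter. We name the advice where it occurs. If it is computable from the parameter, then the result is uniform.

\section{Vertex cover and independent set discovery}

\subsection{Related work}

When parameterized by the number of tokens, VCD is \FPT{} on all graphs~\cite{fellows}, and Liu and Meng~\cite{liu} recently proved that ISD is \FPT{} on biclique-free classes. For the parameter $b$, both problems are hard on $2$-degenerate bipartite graphs~\cite{fellows}. Local search for \textsc{Vertex Cover} is hard on $2$-subdivided graphs~\cite{gaspers}. For the number of tokens, Demaine, Hajiaghayi, and Marx~\cite{dhm} related the complexity of movement problems to the treewidth of their minimal solutions.

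\subsection{Notation and definitions}

A slide moves a token in one direction and an empty position in the other. Hence the VCD instance $(G,S,b)$ is equivalent to the ISD instance $(G,V(G)\setminus S,b)$, and it suffices to study ISD.

Let $K$ be a subdivided clique. A \emph{fan of length $m$} on $K$ consists of a \emph{center} $z\notin V(K)$ and paths $z,v_1,\dots,v_m$, called \emph{legs}. The legs share only $z$, and each meets $K$ exactly in its end $v_m$, which is a branch vertex. We need three kinds of fans.
\begin{itemize}
\item In an \emph{odd fan}, $m$ is odd.
\item In a \emph{spiked fan}, $m$ is even and, for one odd $i$, the vertex $v_i$ of each leg has its own additional pendant neighbor, its \emph{spike}.
\item In a \emph{twin fan}, $m$ is even and there is a second center, adjacent to the vertex $v_1$ of each leg.
\end{itemize}

\begin{definition}\label{def:tame}
A \emph{$(d,r,t)$-obstruction} consists of a subdivided clique, all of whose paths have the same even length $\ell\leq r$, together with one odd fan, one spiked fan, or $d$ twin fans. Every fan has $t$ legs and length at most $r$, and every branch vertex ends exactly one leg. Twin fans may have centers in common but are otherwise disjoint, and no two have the same pair of centers.

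A monotone class is \emph{tame} if there is a $d$ such that for every $r$ there is a $t$ for which the class contains no $(d,r,t)$-obstruction.
\end{definition}

Every monotone nowhere dense class is tame.

\subsection{Intractability}

Our basic gadget is a \emph{line of order $h$} from $u$ to $v$. This is a path $u=a_0,s_1,a_1,\dots,s_h,a_h=v$ with tokens on $a_1,\dots,a_{h-1}$ and none on $s_1,\dots,s_h$. To \emph{flip it from $u$}, we move a token from $u$ and all inner tokens one step forward, at cost $h$.

Let $T$ be independent, let $\partial f=1_S-1_T$, and let $y_u,y_v$ be the net flows that enter the line at its two ends. The gain of the line, by which we mean the gain of its interior, is $y_u+y_v\leq1$. Equality forces all $s_i$ into $T$, and hence $u,v\notin T$. We then call the line \emph{flipped}. Each pair $\{s_i,a_i\}$ with $i<h$ has gain at most $0$. So the net flow is at least $y_u$ on every edge $a_{i-1}s_i$, and at least $y_u-1$ on every edge $s_ia_i$. Therefore
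\begin{equation}\label{eq:line}
\text{the line costs at least }(2y_u-1)h,\text{ and symmetrically at least }(2y_v-1)h.
\end{equation}
In particular, a flipped line costs at least $h$.

\begin{theorem}\label{thm:hard}
VCD and ISD parameterized by $b$ are \Wone-hard on every monotone class that is not tame.
\end{theorem}

\begin{proof}
Let $H$ be an instance of \textsc{Multicolored Clique} and put $d=2q^2$. For some $r$, the class contains $(d,r,t)$-obstructions for all $t$. Apart from the number of legs, these have finitely many shapes. By monotonicity, one shape occurs for every $t$. This shape is the advice.

We construct a subgraph of an obstruction of this shape. Outside the fans we may use any vertices joined by paths whose lengths are multiples of $\ell$, as well as pendant paths of any length, since these can be routed through spare branch vertices. Spare legs, continued into the clique if necessary, provide pendant paths at the centers. Vertices are empty unless stated otherwise.

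\medskip\noindent\textbf{Case 1: an odd or spiked fan of length $m$.}
Let $h>\kappa$ and $J>2(2qh+\kappa)$ be multiples of $\ell$. The center $z$ gets a pendant token and $2q$ pendant paths, each consisting of two vertices with tokens. On each leg we pair up the inner vertices consecutively, except that a vertex with a spike is paired with its spike. We put a token on each spike and on the first vertex of every other pair.

For $u\in V(H)$ we create a token $x_u$ with an empty pendant neighbor. For $e=uv\in E(H)$ we create a \emph{tripod}. It has two arms that lead from the ends of two legs to a vertex $p_e$, and a third arm from $p_e$ to a vertex $w_e$. Each arm is a path $a_0,s_1,a_1,\dots,s_J,a_J$ with tokens on the $s_i$. The vertex $w_e$ has a pendant token and lines of order $h$ to $x_u$ and $x_v$. Let
\[ b=2q(m+1)+5qJ+2qh+\kappa. \]

Suppose that $H$ has a multicolored clique. We send one token from each pendant path at $z$ to the end of one of the $2q$ legs that belong to clique edges, at cost $m+1$ each. In the tripod of a clique edge $e$ we move all $3J$ tokens one step forward. Two tokens arrive at $p_e$, and we send one of them on to $w_e$. This costs $5J$ in total. The two tokens that arrive at $w_e$ flip its two lines. Finally, the token on $x_u$ moves to its pendant neighbor for each clique vertex $u$. The result is independent.

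Conversely, let $f$ be a flow of cost at most $b$ from $S$ to an independent set $T$. Each pendant path at $z$ loses a token, which costs $2q$ in total. For $0\leq i<m$, consider $z$, everything pendant at $z$, and the first $i$ inner vertices of each leg with their spikes. By the pairing, this set has gain at most $-2q$. Hence the legs cost at least $2qm$. Moreover $\sum_e k_e\geq2q$, where $k_e$ is the net flow from the legs into the tripod of $e$.

We claim that this tripod costs at least $\frac52Jk_e$, and at least $\frac12J$ more than that unless $k_e\in\{0,2\}$. This is clear for $k_e\leq0$. Pair $a_{i-1}$ with $s_i$ on all arms. As in~\eqref{eq:line}, an arm that receives net flow at least $k$ costs at least $(2k-1)J$. So the tripod costs at least $(4k_e-3)J$, which settles $k_e\geq2$.

For $k_e=1$ we need the bound $3J$. One of the first two arms costs at least $J$, so assume that the third costs less than $2J$. Then one of its edges $a_{i-1}s_i$ has net flow at most $0$. This forces $a_{i-1}\in T$ and forces every pair upstream of it to meet $T$. By independence, $T$ contains all upstream vertices $a_j$ and none of the upstream vertices $s_j$. So each of the three arms costs at least $J$, proving the claim.

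By the choice of $J$, exactly $q$ edges have $k_e=2$, and a budget of $2qh+\kappa$ remains. Each of their tripods sends net flow at least $2$ into its two lines. By~\eqref{eq:line} and $h>\kappa$, each of these $2q$ lines receives exactly $1$, and no line receives positive net flow from a vertex $x_u$. If $u$ is an endpoint of one of the $q$ edges, then the corresponding line either is flipped or delivers a token to $x_u$. In both cases $x_u$ sends a token to its pendant neighbor. Hence the $q$ edges have at most $\kappa$ endpoints.

\medskip\noindent\textbf{Case 2: twin fans.}
Any $2q^2$ distinct pairs contain a matching or a star of size $q$. So we can choose $q$ fans with centers $z_i,z_i'$ such that $z_i$ belongs to no other chosen fan. Let $m_i$ be their lengths and put $\alpha=\sum_i(m_i+1)$. Choose $\gamma>\alpha$, and multiples $h>\kappa\gamma+\alpha$ and $J>(4q+1)h$ of $\ell$. The instance is as follows.
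\begin{itemize}
\item All centers carry tokens. Each $z_i$ has a pendant path of two vertices with tokens.
\item For $u\in V(H)$ there is a token $x_u$ with an \emph{exit}. This is a pendant path of $2\gamma-1$ vertices, with tokens at even distances from $x_u$.
\item For $e\in E_i$ there is a token $p_e$ at the end of a leg of the $i$th fan, and we make this leg a line. For each endpoint $u$ of $e$ there is a token $w_{e,u}$ with \emph{short} lines of order $h$ to $p_e$ and $x_u$.
\item For each $i$ and each of the two color classes joined by $E_i$ there is a \emph{selector}. This is a token with a pendant token and with \emph{long} lines of order $J$ to all $w_{e,u}$ with $e\in E_i$ and $u$ in that class.
\end{itemize}
Let $b=2qJ+4qh+\kappa\gamma+\alpha$.

Given a multicolored clique, we send one token from the pendant path at $z_i$ to $p_e$, where $e$ is the clique edge in $E_i$. For both endpoints $u$ of $e$ we flip the lines from the selector and from $p_e$ to $w_{e,u}$, and the line from $w_{e,u}$ to $x_u$. For every clique vertex $u$ we move the tokens on $x_u$ and its exit one step outward. This costs $b$ and yields an independent set.

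Conversely, let $T$ and $f$ be a solution. Every selector sends a token into a long line. As $b<(2q+1)J$, these $2q$ lines receive exactly $1$, and no other end of a long line has positive net inflow. The vertex $w_{e,u}$ at the far end of such a line either is outside $T$ or receives a token from it. So it sends a token into a short line. Hence the cost $c_i$ of the short lines of $E_i$ is at least $2h$. Also $\sum_ic_i<(4q+1)h$.

Let $k_i$ be the total gain of the legs, the short lines, and the vertices $p_e,w_{e,u}$ with $e\in E_i$. A selector with its pendant token and its lines has gain at most $0$, and so has each $x_u$ with its exit. The pendant path at $z_i$ has gain at most $-1$. All gains sum to zero, so
\begin{equation}\label{eq:gain}
\textstyle\sum_ik_i\geq q+(\text{number of centers outside }T).
\end{equation}
A vertex $w_{e,u}$ with its two short lines has gain $1$ if both are flipped, and at most $0$ otherwise. A vertex $p_e$ with its leg has gain at most $0$, and at most $-1$ if $p_e\notin T$ and the leg is not flipped.

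Call $i$ \emph{open} if some leg of the $i$th fan is flipped. Then $z_i,z_i'\notin T$ and $c_i\geq2hk_i$. If $i$ is not open, then $k_i$ is at most the number of edges in $E_i$ with four flipped short lines. In that case $c_i\geq\max(2h,4hk_i)\geq2h(k_i+1)$, with $2h$ to spare if $k_i\geq2$.

If some index is open, then there are more centers outside $T$ than open indices, and~\eqref{eq:gain} gives $\sum_ic_i\geq2h(2q+1)$. The same bound follows if no index is open and some $k_i\geq2$. Both are impossible, so no index is open and all $k_i$ equal $1$. Thus each $E_i$ contains an edge with four flipped short lines, and all estimates leading to~\eqref{eq:gain} are tight. For an endpoint $u$ of such an edge we have $x_u\notin T$, so all $\gamma$ empty vertices of its exit belong to $T$. Less than $(\kappa+1)\gamma$ of the budget remains for this, so there are at most $\kappa$ endpoints.
\end{proof}

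\subsection{Tractability}

Fix a tame class $\Cc$, a constant $d$ as in Definition~\ref{def:tame}, and an ISD instance $(G,S,b)$ with $G\in\Cc$. We may assume that $S$ is not independent. Put $\rho=2b$. The letter $g$ stands for various functions that may depend on $\Cc$. The advice consists of finitely many of the values $t$ in Definition~\ref{def:tame}.

We first turn ISD into the problem of embedding a small pattern. This is easy if there is no large subdivided clique. If there is one, we show that one of its branch vertices is irrelevant, following the general strategy of Robertson and Seymour~\cite{rs}.

We begin with an algorithmic form of two known facts. Part~(a) is due to Dvo\v{r}\'ak~\cite{dvorakthesis}, see also~\cite{jiang}, and part~(b) combines it with arguments from~\cite{dvorak,gkrss}. We repeat the proofs because we need to find the subdivision. Given a linear order, a vertex $v$ \emph{strongly reaches} an earlier vertex $u$ if there is a $v$--$u$ path of length at most $\rho$ whose inner vertices come after $v$.

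\begin{lemma}\label{lem:sparse}
For all $\epsilon>0$ and $\rho$ there is an $r$ such that for every $t$ there is a $c$ for which the following can be done in time $g(\epsilon,\rho,t)\cdot n^{\Oof(1)}$.
\begin{enumerate}
\item[(a)] In a graph with at least $cn^{1+\epsilon}$ edges, find a subgraph $K_t^\ell$ with $\ell\leq r$ even.
\item[(b)] In any graph, find either such a subgraph or an order in which every vertex strongly reaches at most $cn^{1/\rho}$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a subdivision of a much larger clique whose path lengths are bounded independently of $t$. Ramsey's theorem makes the lengths equal, and routing through spare branch vertices doubles them.

(a) The statement is vacuous for $\epsilon\geq1$. We derive it for $\epsilon<1$ from the statement for $\epsilon+\epsilon^2$. Pass to a subgraph, again with $n$ vertices, of minimum degree at least $cn^\epsilon$. Split each neighborhood into $t$ almost equal parts, and greedily hit all parts with a set $A$ of size $\Oof(tn^{1-\epsilon}\log(tn))$. Use each vertex outside $A$ in turn to join two of its neighbors in $A$ that are not yet joined. If this fails, we have found $K_t^2$. Otherwise we have found the $1$-subdivision of a graph on $A$ with $n-|A|$ edges. Since $(1-\epsilon)(1+\epsilon+\epsilon^2)<1$ and $n>c$, the statement for $\epsilon+\epsilon^2$ applies to this graph when $c$ is large.

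(b) Let $\delta=c'n^{1/(3\rho^2)}$, where $c'$ is the constant of~(a) for this exponent, and put $\theta=\lceil\delta(2\delta+1)(2\rho\delta+1)\rceil$. We build the order from the end. Let $U$ be the set of vertices not yet placed. For each $v\in U$ compute a maximal family of paths of length at most $\rho$ from $v$ to $U\setminus\{v\}$ that share only $v$ and have no inner vertex in $U$. If some family has fewer than $\theta$ paths, place its vertex last among $U$.

Suppose that all vertices get placed. By maximality, no vertex has more than $\rho\theta$ such paths to earlier vertices. Shortest paths from $v$ to the vertices it strongly reaches can be chosen to form a tree of depth at most $\rho$. In this tree every vertex has at most $\rho\theta$ children. So $v$ strongly reaches at most $(\rho\theta)^\rho=\Oof(n^{1/\rho})$ vertices.

Suppose instead that we get stuck at $U$. Take a maximal family of internally disjoint paths of length at most $2\rho$ that join distinct pairs in $U$ and have no inner vertex in $U$. They define a graph on $U$. If it has at least $\delta|U|$ edges, apply~(a). Otherwise we greedily find an independent set $I$ of this graph with $|I|\geq|U|/(2\delta+1)$. Let $U'$ consist of $U$ and the vertices of these paths, so $|U'|\leq(2\rho\delta+1)|U|$. Cut $\theta$ paths of each $v\in I$ at their first vertex in $U'\setminus\{v\}$. By maximality, the resulting paths are internally disjoint and end outside $I$. They define a graph on $U'$ with $\theta|I|\geq\delta|U'|$ edges, and we apply~(a).
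\end{proof}

\paragraph*{Plans and patterns}
A \emph{plan} is a pair $(T,f)$ with $T$ independent and $\partial f\geq1_S-1_T$. It is \emph{exact} if equality holds. We call the vertices of $T\setminus S$ \emph{filled} and those of $S\setminus T$ \emph{emptied}.

Decompose the flow of a plan into paths and cycles. Every emptied vertex starts a path, and the paths end in distinct filled vertices. Keeping one path per emptied vertex gives an exact plan $(T',f')$ with $T'\subseteq T$ and $f'\leq f$. So we have a yes-instance if and only if some plan costs at most $b$. For a plan of minimum cost we get $f'=f$. In particular, its flow is acyclic and satisfies $\partial f\leq1$.

Among all plans we first minimize the cost, then \emph{maximize} $|V(f)|$, and then minimize the number of vertices of degree at least three in $T$. The optimum is attained by an exact plan, and we call such a plan \emph{optimal}. Given an optimal plan, we fix a minimal vertex cover $R\subseteq S\setminus T$ of $G[S]$ and call its elements \emph{roots}.

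\begin{lemma}\label{lem:basic}
Let $(T,f)$ be optimal.
\begin{enumerate}
\item[(a)] If $f(u,v)>0$ and $u\notin T$, then $u$ has a neighbor in $T\setminus\{v\}$.
\item[(b)] Let $U\subseteq V(f)\setminus R$ be non-empty, and suppose that no filled vertex outside $U$ has a neighbor in $S\cap U$. Then some vertex outside $U$ sends positive net flow into $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, follow the flow from $u$ through $v$ to the first vertex $w\in T$. Decrease $f$ along this path and replace $w$ by $u$ in $T$. If (b) fails, delete all flow on edges that meet $U$, and replace $T\cap U$ by $S\cap U$. The new set is independent, because it still avoids $R$ and no remaining filled vertex has a neighbor in $S\cap U$. In both cases we get a cheaper plan.
\end{proof}

The \emph{pattern} of an optimal plan is the graph $P$ on $V(f)$ formed by the edges that carry flow and all edges between filled vertices and $S$. If the plan costs at most $b$, then $P$ has at most $\rho$ vertices. Lists $L(p)\subseteq V(G)$ for $p\in V(P)$ are \emph{valid} if the following hold.
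\begin{enumerate}
\item[(L1)] The lists are pairwise disjoint, and $L(p)=\{p\}$ for every root $p$.
\item[(L2)] Every $v\in L(p)$ agrees with $p$ on membership in $S$ and on $\min(\deg,3)$. If $p$ is filled, then $v$ has as many neighbors in $S$ as $p$ has.
\item[(L3)] The union of the lists of the filled vertices is independent.
\end{enumerate}
An \emph{embedding} of a subgraph of $P$ maps each vertex into its list and edges to edges of $G$.

For valid lists, every embedding $\phi$ of $P$ carries the plan to an optimal plan with pattern $\phi(P)$ and the same roots. Indeed, by (L2) the neighbors in $S$ of the image of a filled vertex are exactly the images of its neighbors in $S$, and these are emptied. With (L1) and (L3) this gives independence. The three optimized quantities do not change.

The next lemma adapts color coding~\cite{ayz} and independence covering~\cite{lpssz}.

\begin{lemma}\label{lem:lists}
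In time $g(b)\cdot n^{\Oof(1)}$ we can compute a family of graphs with marked roots and with lists such that, for a yes-instance, one member is the pattern of an optimal plan with valid lists that admit an embedding.
\end{lemma}

\begin{proof}
The graph $G$ is $\delta$-degenerate for some $\delta\leq g(b)n^{1/\rho}$. Otherwise Lemma~\ref{lem:sparse}(a) gives a large $K_t^\ell$, with $\ell$ even and bounded in terms of $\rho$, inside a subgraph of much larger minimum degree. We take one branch vertex as the center of a fan and choose spikes greedily. This contradicts tameness.

Orient $G$ with out-degrees at most $\delta$ and number its vertices. There is a modulus $\mu=\Oof(\rho^2(\delta+1)^2\log n)$ for which the vertices of $V(f)$ and their out-neighbors have distinct residues~\cite{fks}. We guess $R$ among the at most $2^b$ minimal vertex covers of $G[S]$ of size at most $b$. We also guess the abstract pattern, its filled vertices, the data in (L2), the modulus, and the residue of every pattern vertex. There are $g(b)\cdot n^{\Oof(1)}$ choices.

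For a non-root $p$, let $L(p)$ contain the vertices with the residue and the data of $p$. If $p$ is filled, we omit the vertices that have an out-neighbor with the residue of a filled vertex. For the correct guess the lists are valid and $p\in L(p)$ for all $p$.
\end{proof}

\paragraph*{The surroundings of a subdivided clique}
Let $Z^*\subseteq Z\subseteq V(G)$. We call a vertex $y\notin Z$ \emph{even} if every path $y=v_0,\dots,v_m$ with $m\leq\rho$ that meets $Z$ exactly in $v_m$ satisfies, for all odd $i\leq m$,
\begin{equation}\label{eq:even}
\deg(v_i)\leq2\quad\text{or}\quad N(v_i)\subseteq Z^*\cup\{v_{i-1}\}.
\end{equation}
Degrees and neighborhoods refer to $G$ unless we say otherwise.

\begin{lemma}\label{lem:structure}
Let $K$ be a subgraph $K_{t'}^\ell$ of $G$ with $\ell$ even and branch set $X$, and let $Z_0\subseteq V(G)$ have size at most $\rho$. In time $g(\rho,\ell)\cdot n^{\Oof(1)}$ we can compute sets $Z^*\subseteq Z$ with $Z_0\subseteq Z$, $|Z^*|\leq2d$, and $|Z|\leq g(\rho,\ell)$, such that every vertex of $X\setminus Z$ is even.
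\end{lemma}

\begin{proof}
Put $r=2\rho+\ell$, and choose $t$ such that $\Cc$ contains no $(d,r,t)$-obstruction. Define a \emph{rough} fan like a fan of length at most $r$ with ends in $X$, except that it may intersect $K$ arbitrarily.

We first show that there is an $M=M(d,r,t)$ such that $G$ has no rough odd or spiked fan with $M$ legs, and no $d$ rough twin fans with $M$ legs each and distinct pairs of centers. A branch vertex \emph{owns} itself and the inner vertices of its paths in $K$. Consider legs without their centers and with their spikes. Discard the at most $6d$ legs per fan that contain a center or whose end owns a center. A leg \emph{conflicts} with another leg if it meets that leg or contains a vertex owned by its end. Each leg conflicts with at most $3d(r+1)$ others. If we choose $t$ legs from each fan at random, the expected number of conflicts is at most $3d^2t^2(r+1)/(M-6d)$. For large $M$ some choice has no conflict, and it yields a $(d,r,t)$-obstruction.

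Add a vertex $x_0\in X$ to $Z_0$ and start with $Z^*=\emptyset$. A \emph{witness} is a path $v_0,\dots,v_m$ of length at most $r$ from $X$ to $Z_0\cup Z^*$, together with an odd $i\leq\min(m,\rho)$ that violates~\eqref{eq:even}. Its \emph{stem} is $v_0,\dots,v_{i-1}$. We greedily collect witnesses with pairwise disjoint stems, up to a sufficiently large number $g(\rho,\ell)$. Each can be found by trying all edges $v_{i-1}v_i$ and using color coding~\cite{ayz}.

Suppose that we run out of witnesses. Let $Z$ consist of $Z_0\cup Z^*$, the collected stems, and the paths of $K$ from their first vertices to $x_0$. Within $G[Z]$, every vertex has distance at most $\rho+\ell$ from $Z_0\cup Z^*$. So a path showing that some $y\in X\setminus Z$ is not even extends to a witness whose stem avoids $Z$. There is no such witness, and we are done.

Suppose now that we find many witnesses. For each of them choose a neighbor $w\neq v_{i-1}$ of $v_i$. If $i<m$, choose it with $w\neq v_{i+1}$ and $\{w,v_{i+1}\}\not\subseteq Z^*$. By the pigeonhole principle and the sunflower lemma~\cite{er}, we can keep $M$ witnesses with the following properties. They agree on $m$, $i$, $v_m$, and the position of $w$ on the path, if it has one. Each coordinate of $(v_0,\dots,v_m,w)$ is either \emph{constant} or \emph{private}, meaning that its value in one tuple occurs in no other tuple. The stems are private. Let $v_k$ be the first constant coordinate, so $k\geq i$. If $k$ is odd, we have a rough odd fan. So $k$ is even and $k>i$. There are four cases.
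\begin{itemize}
\item If $w$ is private and not on $v_0,\dots,v_k$, then it is a spike for the fan with center $v_k$.
\item If $w=v_j$ with $j<k$, then we shortcut the legs along $v_iv_j$. For even $j-i$ the fan becomes odd. For odd $j-i$, the skipped neighbor of $v_i$ is a spike.
\item If $w$ is constant and $k>i+1$, then the paths $v_0,\dots,v_i,w$ form a fan with spikes $v_{i+1}$.
\item If $w$ is constant and $k=i+1$, then we have a rough twin fan with centers $w$ and $v_{i+1}$.
\end{itemize}
Only the last case is possible. We add both centers to $Z^*$ and start again. Each new pair of centers contains a vertex outside the current $Z^*$, so the pairs are distinct. Hence we start again fewer than $d$ times.
\end{proof}

\paragraph*{Embedding near an even vertex}
We add to the pattern an auxiliary vertex $\omega$ adjacent to all roots, which embeddings ignore. By Lemma~\ref{lem:basic}(b) the resulting graph, still called $P$, is connected. The \emph{limb} $\Lambda(p)$ of $p\neq\omega$ is the set of vertices that are separated from $\omega$ in $P-p$. Limbs contain no roots.

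The \emph{top} of a block $B$ of $P$ is its vertex $\tau$ closest to $\omega$. For $p\in V(B)\setminus\{\tau\}$, every pattern edge at $p$ lies in $B$ or leads into $\Lambda(p)$. We call $B$ \emph{ready} if, for all such $p$, every value in $L(p)$ extends to an embedding of $P[\Lambda(p)\cup\{p\}]$.

\begin{lemma}\label{lem:key}
Let the lists be valid, let $B$ be a ready $2$-connected block with top $\tau$, and let $Z\supseteq R\cup Z^*$ with $|Z^*|\leq2d$. There is an algorithm with running time $g(b,|Z|)\cdot n^{\Oof_d(1)}$ that, given $D\subseteq V(B)\setminus\{\tau\}$ and $\psi\colon N_B(D)\to Z$, either fails or extends $\psi$ to an embedding of the edges of $B$ that meet $D$.

It does not fail if $\psi$ extends to an embedding $\phi$ of $P$ such that $D$ is a component of $B-\omega-\phi^{-1}(Z)$ and $\phi(D)$ contains an even vertex.
\end{lemma}

\begin{proof}
The algorithm tries all guesses described below and checks its output. So assume that $\phi$ exists. After replacing the plan by its image, we may assume that $\phi$ is the identity. Neither $D$ nor $T$ contains a root, so
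\begin{equation}\label{eq:noedge}
\text{no two adjacent vertices of }D\cup T\text{ both lie in }S.
\end{equation}

\noindent\textbf{Step 1: nodes and slots.}
Let $y\in D$ be even, and identify $V(B)\setminus D$ into one vertex $z$. The resulting graph has no cut vertex, and~\eqref{eq:even} applies to its $y$--$z$ paths. Suppose that $B[D]$ has an odd cycle, and take disjoint paths from $y$ and $z$ to it. The end of the second path has degree at least three and two neighbors in $D$. One of the two arcs of the cycle puts it at an odd position of a $y$--$z$ path, contrary to~\eqref{eq:even}. So $B[D]$ is bipartite. We call the vertices on the side of $y$ \emph{nodes} and the others \emph{slots}.

Every slot lies at an odd position of a $y$--$z$ path. Hence it is of one of two kinds. An \emph{ordinary} slot has degree two, and both its edges lie in $B$. A \emph{special} slot has a neighborhood that consists of one node, joined to it in $B$, and at least two vertices of $Z^*$. Also by~\eqref{eq:even}, every vertex of $Z$ that is adjacent to a node has degree at most $2d+2$.

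Put $A(p)=L(p)\setminus Z$ for $p\in D$, and $A(p)=\{p\}$ for $p\in N_B(D)$. We guess the special slots and their neighborhoods in $Z^*$. For such a slot $s$ we keep in $A(s)$ only the vertices whose neighborhood consists of $N(s)\cap Z^*$ and one more vertex.

\medskip\noindent\textbf{Step 2: trails.}
A \emph{trail} is a directed path $s_1,u_1,\dots,s_j,u_j$ of $f$ in $D$ with slots $s_i\notin T$ and nodes $u_1,\dots,u_{j-1}\in S\cap T$, whose end $u_j$ is filled or emptied. We call it \emph{filling} or \emph{emptying} accordingly. Its \emph{base} is $Y=N(s_1)\setminus\{u_1\}$. The slots $s_2,\dots,s_j$ are ordinary, and they lie outside $S$ by~\eqref{eq:noedge}.

We use two operations. Each removes the $u_i$ from $T$ and adds the $s_i$.
\begin{itemize}
\item \emph{Pulling} a trail also decreases every $f(s_i,u_i)$ by one. It saves $j$.
\item \emph{Pushing} a vertex $u_0\in Y\cap T$ along an emptying trail also removes $u_0$ from $T$ and increases every $f(u_{i-1},s_i)$ by one. It costs $j$.
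\end{itemize}
Both preserve the inequality $\partial f\geq1_S-1_T$. The new set is independent once all of $Y\cap T$ has been pushed.

A \emph{double} of a filling trail with $s_1\notin S$ is a path $s_1',u_1',\dots,s_j',u_j'$ through the corresponding lists $A(\cdot)$, with $s_1'\neq s_1$ and $N(s_1')\setminus\{u_1'\}=Y$. Cut the double at its first common vertex with the trail, if there is one. That vertex is a node, since $s_2,\dots,s_j$ have degree two. By (L1), all other vertices of the cut double lie outside $V(f)$, where $T$ agrees with $S$. So after the trail has been pulled, we can push along the cut double in the same way, at cost at most $j$.

\begin{claim}\label{cl:trails}
Consider the trails that have base $Y$ and are disjoint from $Y$.
\begin{enumerate}
\item[(a)] There are no $2|Y|$ pairwise disjoint emptying trails.
\item[(b)] There are no $|Y|+1$ pairwise disjoint filling trails that have doubles.
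\item[(c)] If $Y=\{u_0\}\subseteq T$, then no filling trail with $f(u_0,s_1)>0$ has a double.
\end{enumerate}
\end{claim}

For (a), pull the $|Y|$ longest trails, and push the vertices of $Y\cap T$ along distinct remaining ones. The cost does not grow, but $\partial f=2$ at the end of a pulled trail. This is impossible in a plan of minimum cost. For (b), pull all the trails and push the vertices of $Y\cap T$ along the doubles of distinct ones. The cost decreases.

For (c), pull the trail and push $u_0$ along the double. The cost does not grow. The set $V(f)$ gains $s_1'$ and loses at most $u_j$. Since $u_0\in T$ sends flow, it also receives flow, from a vertex other than $s_1$ and $s_1'$. So $T$ loses a vertex of degree at least three and gains only vertices of degree two. This contradicts optimality.

\medskip\noindent\textbf{Step 3: pinning.}
To \emph{pin} $p$ is to guess its image, that is, to set $A(p)=\{p\}$. We pin all nodes with a neighbor in $N_B(D)$, with at most $2d+2$ choices for each. We also pin the following vertices, with $n$ choices for each.
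\begin{enumerate}
\item[(P1)] All slots with a non-empty limb. Such a slot is special and its limb meets $Z^*$, so there are at most $2d$ of them.
\item[(P2)] The ends of all emptying trails that start at a special slot.
\item[(P3)] For each $Y\subseteq Z^*$ with $|Y|\geq2$, the first slots of a maximal family of disjoint filling trails with base $Y$ that have doubles. Here doubles refer to the lists of Step~1.
\end{enumerate}
Emptying trails with different ends are disjoint. Otherwise consider their last common vertex. No slot sends flow to two nodes, so this is a node $u\in S\cap T$. It is followed by two disjoint emptying trails with base $\{u\}$, contrary to Claim~\ref{cl:trails}(a). So by Claim~\ref{cl:trails}, the rules (P1)--(P3) pin at most $2d+6d\cdot4^d$ vertices.

Next we enforce arc consistency. As long as some edge $pp'$ of $B$ meets $D$ and some vertex in $A(p)$ has no neighbor in $A(p')$, we delete that vertex from $A(p)$. Throughout, $p\in A(p)$. Call $p\in D$ \emph{free} if finally $|A(p)|>1$. Call a pattern vertex \emph{fixed} if it is neither free nor in the limb of a free vertex. We record two facts.
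\begin{enumerate}
\item[(F1)] If $s$ is a slot and $sp\in E(B)$, then each vertex of $A(s)$ has exactly one neighbor in $A(p)$. In particular, nodes adjacent to a fixed slot are fixed.
\item[(F2)] A slot $s\in S$ is fixed if it has a neighbor $a\in T$ that is not a free node.
\end{enumerate}
The first follows from Step~1 and (L2). For the second, $a$ is filled by~\eqref{eq:noedge}, so $as$ is a pattern edge. If $a\in\Lambda(s)$, then $s$ is pinned. Otherwise $A(a)=\{a\}$. All neighbors of $a$ in $S$ are pattern vertices, so $s$ is the only one in $A(s)$.

\begin{claim}\label{cl:propagate}
On a filling trail, all vertices after a fixed vertex are fixed. The whole trail is fixed if its base is $\{u_0\}$ for a fixed $u_0\in T$ with $f(u_0,s_1)>0$. Its end is fixed if $s_1$ is special.
\end{claim}

If one of the first two statements fails, then by (F1) some fixed $u\in T$ is followed by a free ordinary slot $s$. By (F2) we have $s\notin S$. Arc consistency extends a second element of $A(s)$ to a double of the rest of the trail, contrary to Claim~\ref{cl:trails}(c).

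Now let $s_1$ be special. We may assume that it is free. By Lemma~\ref{lem:basic}(a) it has a neighbor in $T\cap Z^*$, so $s_1\notin S$ by (F2). Hence the trail has a double and meets a trail of the family in (P3). All vertices of that trail are fixed, and the claim follows.

\begin{claim}\label{cl:free}
No free node is filled, and no free slot is emptied.
\end{claim}

Consider the directed paths of $f$ in $D$ that end in a free filled node and have all other nodes in $S\cap T$. We allow paths with one vertex. Let $U$ consist of their vertices and the limbs of these vertices. By Claim~\ref{cl:propagate}, all vertices on these paths are free and all their slots are ordinary. A node on such a path receives flow only from its limb and from slots, and these slots lie in $U$.

Let $s$ be a slot on such a path, and let $u$ be its neighbor other than its successor. We have $u\in T$ by Lemma~\ref{lem:basic}(a). If $s\in S$, then $u$ is filled, and it is a free node by (F2). If $s\notin S$, then $f(u,s)>0$, and $u$ is a free node by Claim~\ref{cl:propagate}. In both cases $u\in U$.

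So no flow enters $U$. Every emptied vertex of $U$ is a slot or lies in a limb, and hence has all its pattern neighbors in $U$. By Lemma~\ref{lem:basic}(b), $U$ is empty. Finally, an emptied slot has a neighbor in $T$ by Lemma~\ref{lem:basic}(a). This neighbor is filled, so it is not a free node, and (F2) applies. This proves the claim.

\medskip\noindent\textbf{Step 4: a pseudoforest suffices.}
All neighbors in $B$ of a free node are free slots. A free slot has an empty limb, and it receives flow by Claim~\ref{cl:free}. Its \emph{head} is an adjacent free node that sends it no flow. There is at most one head. By Claim~\ref{cl:free} and Lemma~\ref{lem:basic}(b), a free node with a non-empty limb sends positive net flow into the limb. Every other free node sends flow to a slot.

Let each free slot with a head pick the edge to its head. Let each free node with an empty limb pick one edge along which it sends flow. The picked edges form a pseudoforest $F$ on $D$. The algorithm guesses $F$ and computes an embedding $\sigma$ of $F$ into the lists $A(\cdot)$ by dynamic programming. One exists, namely the identity. We show that \emph{every} such $\sigma$ embeds all edges of $B$ that meet $D$. To this end we build a plan $(T',f')$ from $\sigma$ and compare it with $(T,f)$.

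\smallskip\emph{The construction.}
Initially $T'$ agrees with $T$ on the fixed vertices and with $S$ elsewhere, and $f'$ is the flow of $f$ between fixed vertices. For each free node $v$ we embed $\Lambda(v)$ at $\sigma(v)$, which is possible because $B$ is ready. We copy to its image both $T\cap\Lambda(v)$ and the flow on the edges that meet $\Lambda(v)$.

Split the flow that enters a free slot $s$ into \emph{units}. Each unit comes from a neighbor, its \emph{origin}. It then stays on $s$, continues to a fixed vertex, or continues to the head. Exactly one unit stays if $s$ is filled, and none otherwise. Let $n_s$ be the number of units that continue to the head, and let $n_v$ be the sum of $n_s$ over the slots with head $v$.

To \emph{place} a unit on $s'\in A(s)$, we route it in $f'$ through $s'$, using the neighbors of $s'$ given by (F1) as origin and destination. If the unit stays, we add $s'$ to $T'$. We start by placing on $\sigma(s)$ all units of $s$ that do not continue to the head.

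Then we process the free nodes $v$ in reverse topological order of $f$. When we reach $v$, all units with origin $v$ have been placed. The \emph{demand} of $v'\in A(v)$ is the current value of $\partial f'(v')$, which is non-negative. Let $C(v)$ be the non-empty set of vertices in $A(v)$ with positive demand. The demands sum to $n_v$, plus one if $v$ is emptied, plus the number of \emph{extra} units with origin $v$. Extra units are created in (ii) below.

If $v$ is emptied, then $\sigma(v)\in C(v)$. This is clear if $v$ has a non-empty limb or picked a slot without a head. Otherwise the picked slot $s$ is ordinary, and it is filled by Lemma~\ref{lem:basic}(a) and~\eqref{eq:noedge}. So a unit from $\sigma(v)$ stays on $\sigma(s)$.

Call $v$ \emph{open} if it is emptied or is the origin of an extra unit. Open nodes will lie in $S$. If $v$ is open, we remove $C(v)$ from $T'$ and reduce each positive demand by one. Put $c=|C(v)|$.
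\begin{enumerate}
\item[(i)] If $v$ is not open or $c=1$, then the total demand is at least $n_v$. We place the $n_v$ units so that each meets one unit of demand. A unit of $s$ that is sent to $\sigma(v)$ is placed on $\sigma(s)$.
\item[(ii)] Otherwise, for each slot $s$ with head $v$ and $n_s\geq1$, we handle $n_s+1$ units. If $s$ is filled, the additional one is the unit that already stays on $\sigma(s)$. If not, it is a new extra unit. We let $\min(c,n_s+1)\geq2$ of these units stay, on neighbors of distinct vertices of $C(v)$. The others meet demands. There is enough demand, because
\[\textstyle\sum_s\max(0,n_s+1-c)\leq\max(0,n_v+1-c).\]
These units of $s$ cost $2(n_s+1)-\min(c,n_s+1)\leq2n_s$, which is at most their cost in $f$.
\end{enumerate}
It remains to specify the origin of an extra unit. Its slot $s$ is outside $S$ by~\eqref{eq:noedge}, and hence outside $T$. Following extra units forward from $v$ leads to an emptied free node. So $s$ starts an emptying trail with a free end, and $s$ is ordinary by (P2). Its neighbor $u\neq v$ lies in $T$ by Lemma~\ref{lem:basic}(a), and we make $u$ the origin. If $u$ is fixed, we remove it from $T'$. If $u$ is free, then $u\in S\cap T$ by Claim~\ref{cl:free}, and $u$ is processed later.

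\smallskip\emph{The result is a plan.}
We never exceed a demand, and each removal of a vertex of $C(v)$ or of a fixed origin is matched by a unit of outflow. So $\partial f'\geq1_S-1_{T'}$. The set $S\cap T'$ is independent because it avoids $R$. A vertex that was added for a slot with an extra unit has two neighbors, and both were removed.

Every other vertex of $T'\setminus S$ lies in the list of a filled vertex $p$. Such vertices are pairwise non-adjacent by (L3). By (L2), each of them has one neighbor in the list of every vertex in $N(p)\cap S$, and no further neighbor in $S$. That neighbor is a fixed emptied vertex, or the image of an emptied vertex of a limb, or an element of $C(v)$ for an emptied free node $v$. In each case it lies outside $T'$. So $T'$ is independent.

\smallskip\emph{The comparison.}
The new plan costs no more than $(T,f)$, and $V(f')$ meets the list of every pattern vertex. Since $|V(f)|$ is maximum, $V(f')$ contains exactly one vertex of each list. In particular, case~(ii) never occurs. By induction along the processing order, the picked edges and the rule in~(i) show that this vertex is $\sigma(p)$ for every free $p$.

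Now consider an edge of $B$ that meets $D$. If it has a fixed end, it is embedded by arc consistency. If it joins a free slot to its head, it lies in $F$. Otherwise it joins a free slot $s$ to the origin $v$ of one of its units, and $f'$ routes that unit from $\sigma(v)$ to $\sigma(s)$. So $\sigma$ is the required embedding.
\end{proof}

\begin{theorem}\label{thm:fpt}
VCD and ISD can be solved in time $g(b)\cdot n^{\Oof_d(1)}$ on every tame class, where $d$ is the constant of Definition~\ref{def:tame}.
\end{theorem}

\begin{proof}
We try to embed each member of the family from Lemma~\ref{lem:lists}, and we accept if this produces a plan of cost at most $b$. It suffices to show that we find an embedding of the correct member $P$.

We process the blocks of $P$ from the leaves towards $\omega$. For a block $B$ with top $\tau$ and each $x\in L(\tau)$, we search for an embedding of $B$ with $\tau\mapsto x$. We store it if we find one, and delete $x$ from $L(\tau)$ otherwise. If $\tau=\omega$, there is a single search, without $x$. Thus every block is ready when it is processed. The search below succeeds whenever $P$ has an embedding with $\tau\mapsto x$. So no embedding of $P$ is lost, and at the end the stored embeddings combine into one.

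The search is trivial if $B$ is an edge, so let $B$ be $2$-connected. Take $r$ from Lemma~\ref{lem:sparse}(b). Let $\zeta$ bound $|Z|$ in Lemma~\ref{lem:structure} for all even $\ell\leq r$, and choose $t>\zeta+\rho(\zeta+2)^\rho$. We maintain a set $W$, initially $V(G)$, with the following invariant. If $P$ has an embedding with $\tau\mapsto x$, then it has one that maps $B$ into $W$. During the search we restrict the lists of $B$ to $W$. We apply Lemma~\ref{lem:sparse}(b) to $G[W]$.

Suppose that we obtain an order. We guess the order that an embedding induces on $B-\omega$. It defines a tree decomposition of $B-\omega$ in which each bag consists of a vertex and the vertices that it strongly reaches in $B-\omega$. Embeddings that respect the orders preserve strong reachability. So each bag has at most $n(cn^{1/\rho})^\rho=c^\rho n^2$ relevant images, and dynamic programming finds an embedding.

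Suppose that we obtain $K_t^\ell$ with branch set $X$. We apply Lemma~\ref{lem:structure} in $G$ with $Z_0=R\cup\{x\}$. Then we run Lemma~\ref{lem:key} for all of the at most $(\zeta+2)^\rho$ pairs $(D,\psi)$ and mark the vertices of every output. By the choice of $t$, some $y\in X\setminus Z$ is unmarked. We delete $y$ from $W$ and repeat.

To check the invariant, let $\phi$ be an embedding as in the invariant with $y\in\phi(B)$. Let $D$ be the component of $B-\omega-\phi^{-1}(Z)$ that contains $\phi^{-1}(y)$, and let $\psi$ be the restriction of $\phi$ to $N_B(D)$. Since $y$ is even, the call for $(D,\psi)$ succeeded. We replace $\phi$ on $D$ by its output and embed the limbs of $D$ anew, using that $B$ is ready. The new embedding maps $B$ into $W\setminus\{y\}$.

There are at most $n$ rounds in each of the $\Oof(\rho n)$ searches, which gives the running time.
\end{proof}

\begin{corollary}\label{cor:parity}
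Let $\Cc_\ell$ be the class of all subgraphs of the graphs $K_t^\ell$, $t\geq1$. On $\Cc_\ell$, VCD and ISD parameterized by $b$ are \FPT{} if $\ell$ is even and \Wone-hard if $\ell$ is odd. For every $\ell$, they are \Wone-hard on the graphs that belong to $\Cc_\ell$ after the deletion of at most one vertex.
\end{corollary}

\begin{proof}
Every obstruction with $t\geq3$ has a path of odd length between two vertices of degree at least three. For even $\ell$, no graph in $\Cc_\ell$ has such a path. For odd $\ell$, the class contains every $K_t^{2\ell}$ with an odd fan of length $\ell$. An extra vertex provides an odd fan of length one.
\end{proof}

\section{Dominating set discovery}

\subsection{Related work}

When parameterized by the number of tokens, DSD is \FPT{} on biclique-free classes~\cite{fellows}, and so on many classes that are not nowhere dense. Drange et al.~\cite{drange} showed that on every monotone class that is not nowhere dense, distance-$r$ domination is hard for some $r$ that depends on the class. We show that for discovery with the parameter $b$, ordinary domination is already hard on all these classes.

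\subsection{Intractability}

\begin{theorem}\label{thm:ds}
DSD parameterized by $b$ is \Wone-hard on every monotone class that is not nowhere dense.
\end{theorem}

\begin{proof}
For some $\ell$, the class contains all subgraphs of all graphs $K_t^\ell$. Let $H$ be an instance of \textsc{Multicolored Clique}, and let $h>q+\kappa$ and $j>q(2h+1)+\kappa$ be multiples of $\ell$. We construct the following instance.
\begin{itemize}
\item For $u\in V(H)$ there is an empty vertex $x_u$ with a pendant token.
\item For $e=uv\in E(H)$ there is an empty vertex $p_e$ with \emph{short} paths of length $3h$ to $x_u$ and $x_v$. They have tokens at distances $1,4,\dots,3h-2$ from $p_e$.
\item For $i\in[q]$ there is an empty vertex $z_i$ with a pendant path of two empty vertices. It has \emph{long} paths of length $3j$ to all $p_e$ with $e\in E_i$. They have tokens at distances $2,5,\dots,3j-1$ from~$z_i$.
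\end{itemize}
The graph belongs to the class. Let $b=q(3j+1+2h)+\kappa$.

Suppose that $H$ has a multicolored clique. For each clique vertex $u$ we move the pendant token to $x_u$. For the clique edge $e\in E_i$ we move all $2h$ tokens on its short paths one step towards $p_e$. Two tokens arrive at $p_e$, and we send one of them on to the first vertex of the pendant path at $z_i$. This costs $b$ and yields a dominating set.

Conversely, let $f$ be a flow of cost at most $b$ from $S$ to a dominating set $T$. Any $a$ consecutive inner vertices of a short or long path contain at least $\lfloor a/3\rfloor$ vertices of $T$. They contain at least $\lfloor(a+1)/3\rfloor$ if the vertex before them is not in $T$.

For $0\leq a<3j$, let $U_{i,a}$ consist of $z_i$, its pendant path, and the first $a$ inner vertices of each of its long paths. Each such initial segment starts with $\lfloor(a+1)/3\rfloor$ tokens, and the pendant path must receive a token. If $z_i\notin T$, then every $U_{i,a}$ has gain at least $1$, so the long paths at $z_i$ cost at least $3j$. If $z_i\in T$, then $U_{i,a}$ has gain at least $2$ whenever $a\not\equiv2\pmod3$, so they cost at least $4j$. By the choice of $j$, no $z_i$ lies in $T$. After paying for the long paths and the pendant paths, a budget of $2qh+\kappa$ remains.

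The sets $U_{i,3j-1}$ have total gain at least $q$. Each $x_u$ with its pendant neighbor has gain at least $0$. The interior of a short path has gain at least $-1$. Equality forces $T$ to contain exactly the vertices at distances $0,3,\dots,3h$ from $p_e$ on this path. Hence $p_e$ together with the interiors of its two short paths has gain at least $-1$. If equality holds for $e=uv$, then $x_u,x_v\in T$, and all $2h$ tokens on these paths have moved.

All gains sum to zero, so equality holds for at least $q$ edges. The budget allows no more than $q$. Therefore all the estimates on gains are tight. In particular, for every endpoint $u$ of these $q$ edges, the pendant neighbor of $x_u$ has lost its token. Only $\kappa$ slides remain for this, so the edges form a multicolored clique.
\end{proof}

\subsection{Tractability}

Fellows et al.~\cite{fellows} proved that DSD parameterized by $b$ is \FPT{} on every structurally nowhere dense class. Together with Theorem~\ref{thm:ds} this gives the classification.

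\begin{corollary}
On a monotone class $\Cc$, DSD parameterized by $b$ is \FPT{} if $\Cc$ is nowhere dense, and \Wone-hard otherwise.
\end{corollary}

\section{Conclusion and future work}

We have classified the three vertex subset discovery problems, parameterized by the budget, on all monotone classes. Nowhere denseness is the boundary for dominating sets, whereas vertex covers and independent sets can be repaired efficiently on a strictly larger family of classes.

The natural next step is a classification on hereditary classes. It would also be interesting to know the best dependence on $b$, already on $1$-subdivisions, since we have made no attempt to optimize it. Finally, we have not treated \textsc{Coloring Discovery}. Its structural parameterizations were recently studied in~\cite{decker}, but we do not know its boundary on monotone classes for the budget, with or without the number of colors.

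\end{document}
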